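# Unconditionally energy stable discontinuous Galerkin schemes of arbitrary order in time for the Cahn–Hilliard–Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that convex splitting has no order barrier. For every $r$ we construct a one-step method of order $r$ whose stages are first-order convex splitting steps with modified right-hand sides. We combine it with an interior penalty discontinuous Galerkin discretization of degree $q$ of the Cahn–Hilliard–Navier–Stokes equations. The scheme is uniquely solvable, conserves mass and dissipates the original discrete energy for all mesh sizes and time steps, also for the logarithmic potential. For smooth periodic solutions the error is $O(\tau^r+h^q)$, with no relation between $\tau$ and $h$. For gradient flows we obtain unconditionally dissipative implicit–explicit Runge–Kutta methods and minimizing movement schemes of every order.

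## 1. Introduction

The Cahn–Hilliard–Navier–Stokes system describes two fluids separated by a thin transition layer, and its basic structure is the decay of an energy. Three things are asked of a scheme for it. Each step should have exactly one solution, the energy should decrease for any step size, and the error should be of optimal order. Liu and Rivière [17] proved all three for a discontinuous Galerkin (DG) method based on the convex splitting of Elliott–Stuart and Eyre [8, 9]. Their method has arbitrary order in space and order one in time.

This paper shows that the three properties are compatible with **every order in time**, with no change to the energy. The main results are the following.

- For every $r$, a composition of first-order semi-implicit steps can be raised to order $r$ by a linear correction that is arbitrarily small relative to the dissipation (Theorem 3.2).
- The resulting DG scheme is unconditionally uniquely solvable and dissipative (Theorems 3.5 and 3.7). For the logarithmic potential it keeps $|c_h|\le1$ pointwise.
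- For gradient flows, one Runge–Kutta method of order $r$ works for all convex–concave splittings and all step sizes. For arbitrary nonconvex energies, $O(r^4\log r)$ minimizing movements suffice (Theorem 3.8).
- For smooth periodic solutions the error is $O(\tau^r+h^q)$, without a CFL condition and without truncating the potential (Theorem 3.10).

For the coupled system, Han and Wang [14] and Diegel, Wang, Wang and Wise [5] analyzed second-order schemes that dissipate a modified energy. A decoupled first-order DG scheme is treated in [16], and error bounds polynomial in the inverse interface width in [12].

For gradient flows, Shin, Lee and Lee [20] gave a positive definiteness criterion for convex splitting Runge–Kutta methods and found examples up to order three. Zaitzeff, Esedoḡlu and Garikipati [21] built minimizing movement schemes of orders two and three, leaving open whether every order can be reached. Third-order linear schemes are due to Fu, Tang and Yang [11] and Fu, Shen and Yang [10].

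Arbitrary order is known if one requirement is relaxed. Auxiliary variable methods dissipate a modified energy [1], the exponential methods of [18] restrict the step size, and discrete gradient collocation [13] leads to coupled systems that need not be uniquely solvable for large steps. We know of no earlier Runge–Kutta method of order above three with both unconditional properties.

Our stability argument is a positivity argument of the kind used in [11, 20, 21]. Gaining one order per sweep is the idea of deferred correction [6], and the two-argument formulation follows [3]. The new point is that the sweeps are run one after another in time, as parts of a single dissipative chain. The error left by one sweep is removed slowly during the next, much longer one. Removing a fixed error over a time $A$ costs only a fraction $O(1/A)$ of the dissipation already gained.

This is an existence result. The methods have far too many stages for practical use, and we do not optimize that number. With fluid coupling, the coefficients depend on an $L^3$ norm of the current state and the scheme contains a scalar safeguard. Proposition 3.9 shows that, for general convex energies, no fixed choice of coefficients handles skew couplings of all strengths.

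Section 2 states the model. Section 3 contains the construction, followed by solvability, stability and error analysis. Section 4 concludes.

## 2. Mathematical model

Let $d\in\{2,3\}$, and let $\Omega$ be a bounded Lipschitz polyhedral domain in $\mathbb R^d$ or a flat torus. For constants $\kappa,\mu_s>0$, the order parameter $c$, chemical potential $\mu$, velocity $v$ and pressure $p$ satisfy

$$
\begin{aligned}
\partial_tc-\Delta\mu+\nabla\cdot(cv)&=0, & \mu&=\Phi'(c)-\kappa\Delta c,\\
\partial_tv+v\cdot\nabla v-\mu_s\Delta v&=-\nabla p-c\nabla\mu, & \nabla\cdot v&=0.
\end{aligned}\tag{2.1}
$$

On a polyhedral domain we impose $\nabla c\cdot n=\nabla\mu\cdot n=0$ and $v=0$ on $\partial\Omega$. On the torus we impose $\int_\Omega v=0$. We write $U=(c,v)$, and $(\cdot,\cdot)$ denotes the $L^2$ inner product.

**Mass and energy.** Smooth solutions conserve the mean $\bar c_0$ of $c$ and satisfy

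$$
\frac{d}{dt}\int_\Omega\Big(\tfrac12|v|^2+\Phi(c)+\tfrac\kappa2|\nabla c|^2\Big)=-\|\nabla\mu\|_{L^2}^2-\mu_s\|\nabla v\|_{L^2}^2 .
$$

**Convex–concave decomposition.** Throughout, $\Phi=\Phi_++\Phi_-$ and $I$ is either $\mathbb R$ or $[-1,1]$. The function $\Phi_+$ is convex and continuous on $I$ and equals $+\infty$ outside $I$. The function $\Phi_-\in C^1(\mathbb R)$ is concave.

This covers the Ginzburg–Landau, logarithmic and double obstacle potentials. If $\Phi''\le L$ on $\mathbb R$ with $L\ge0$, one may take $\Phi_+(c)=Lc^2/2$, and every stage below is then linear.

## 3. Numerical analysis

### 3.1. Preliminaries

**Mesh and spaces.** Let $\mathcal T_h$ be a quasi-uniform family of conforming simplicial meshes. Let $\Gamma_h$ be the union of the interior faces, each with a fixed unit normal $n$. We write $\{\cdot\}$ for the average, $[\cdot]$ for the jump and $\nabla_h$ for the elementwise gradient. On $\partial\Omega$, the average and the jump both mean the trace.

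Fix $q\ge1$. Let $S_h$ be the space of discontinuous piecewise polynomials of degree at most $q$, and let $M_h$ be its mean-zero subspace. Let $Q_h$ be the mean-zero space of degree $q-1$. Put $X_h=S_h^d$, or $X_h=M_h^d$ on the torus.

**DG forms.** As in [17], set

$$
\begin{aligned}
a_{\mathcal D}(c,\chi)&=\int_\Omega\nabla_hc\cdot\nabla_h\chi-\int_{\Gamma_h}\Big(\{\nabla c\cdot n\}[\chi]+\{\nabla\chi\cdot n\}[c]-\frac\sigma h[c][\chi]\Big),\\
b_{\mathcal P}(p,\theta)&=-\int_\Omega p\,\nabla_h\cdot\theta+\int_{\Gamma_h\cup\partial\Omega}\{p\}[\theta\cdot n],\\
b_{\mathcal A}(a,w,\chi)&=\int_\Omega a\,w\cdot\nabla_h\chi-\int_{\Gamma_h}\{a\}\{w\cdot n\}[\chi].
\end{aligned}
$$

The form $a_\varepsilon$ is the componentwise version of $a_{\mathcal D}$, with the boundary faces included. Define

$$
V_h=\{\theta\in X_h:\ b_{\mathcal P}(\phi,\theta)=0\ \ \forall\phi\in Q_h\},\qquad Z_h=M_h\times V_h,\qquad \mathcal U_h=(\bar c_0,0)+Z_h .
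$$

For $U'=(c',v')$, $G=(\mu,v)$ and $\Xi=(\chi,\theta)$, let

$$
\begin{aligned}
a_{\mathcal S}(U';G,\Xi)&=b_{\mathcal A}(c',\theta,\mu)-b_{\mathcal A}(c',v,\chi)+\tfrac12\sum_{l=1}^d\big(b_{\mathcal A}(\theta_l,v',v_l)-b_{\mathcal A}(v_l,v',\theta_l)\big),\\
a_{\mathcal M}(U';G,\Xi)&=a_{\mathcal D}(\mu,\chi)+\mu_sa_\varepsilon(v,\theta)+a_{\mathcal S}(U';G,\Xi).
\end{aligned}
$$

The form $a_{\mathcal S}$ contains the capillary force, the advection of $c$, and the skew-symmetric part of the convection form of [17]. The discrete energy and the dissipation norm are

$$
F_h(U)=\tfrac12\|v\|_{L^2}^2+(\Phi(c),1)+\tfrac\kappa2a_{\mathcal D}(c,c),\qquad \|G\|_h^2=a_{\mathcal D}(\mu,\mu)+\mu_sa_\varepsilon(v,v).
$$

**Operator properties.** Let $\|\chi\|_{\rm DG}^2=\|\nabla_h\chi\|_{L^2}^2+\frac\sigma h\|[\chi]\|^2_{L^2(\Gamma_h)}$, with boundary faces added for velocities. We fix $\sigma$ large and use the following standard facts [4, 19]. On $M_h$ and $X_h$ respectively, $a_{\mathcal D}$ and $a_\varepsilon$ are inner products whose norms are uniformly equivalent to $\|\cdot\|_{\rm DG}$. On both spaces $\|\cdot\|_{L^6}\le C\|\cdot\|_{\rm DG}$.

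For piecewise smooth functions put

$$
|a|_{0,p}=\|a\|_{L^p}+h^{1/p}\|\{|a|\}\|_{L^p(\Gamma_h)},\qquad |\chi|_{1,p}=\|\nabla_h\chi\|_{L^p}+h^{1/p-1}\|[\chi]\|_{L^p(\Gamma_h)} .
$$

**Lemma 3.1.** There is a constant $C_*$, independent of $h$, such that for $U'\in\mathcal U_h$ and $G,\Xi\in Z_h$,

$$
a_{\mathcal M}(U';G,G)=\|G\|_h^2,\qquad |a_{\mathcal M}(U';G,\Xi)|\le(1+C_*\|U'\|_{L^3})\|G\|_h\|\Xi\|_h. \tag{3.1}
$$

For piecewise smooth $U',G$ and for $\Xi\in Z_h$,

$$
|a_{\mathcal S}(U';G,\Xi)|\le C|U'|_{0,2}\big(|G|_{0,\infty}+|G|_{1,\infty}\big)\|\Xi\|_h. \tag{3.2}
$$

*Proof.* The form $a_{\mathcal S}$ is skew in $(G,\Xi)$, which gives the identity. If $1/p_1+1/p_2+1/p_3=1$, Hölder's inequality gives

$$|b_{\mathcal A}(a,w,\chi)|\le|a|_{0,p_1}|w|_{0,p_2}|\chi|_{1,p_3}.$$

On $S_h$ the discrete trace inequality gives $|a|_{0,p}\le C\|a\|_{L^p}$. For (3.1), use the exponent $3$ for $U'$, $6$ for the other undifferentiated factor, and $2$ for the differentiated factor. For (3.2), use $2$ for $U'$ and $\Xi$, and $\infty$ for $G$. ∎

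### 3.2. Coefficients of arbitrary order

Consider an equation $u'=K(u,u)$ in which the first argument is to be treated implicitly and the second explicitly. A *tableau* consists of numbers $\omega_1,\dots,\omega_s>0$ and $\beta_{ij}$, $1\le j<i\le s$. It defines the step $U_0\mapsto U_s$ by

$$
U_i=U_{i-1}+\tau\omega_i\Big(K_i+\sum_{j<i}\beta_{ij}K_j\Big),\qquad K_j=K(U_j,U_{j-1}). \tag{3.3}
$$

Equivalently,

$$
U_i=U_0+\tau\sum_{j\le i}a_{ij}K_j,\qquad a_{ij}=\omega_j+\sum_{j<l\le i}\omega_l\beta_{lj}. \tag{3.4}
$$

When $K(U,U')=f_+(U)+f_-(U')$, this is an implicit–explicit Runge–Kutta method. We call the tableau *$\delta$-small* if

$$
\sum_i\omega_i\Big(\sum_{j<i}|\beta_{ij}|y_j\Big)^2\le\delta^2\sum_j\omega_jy_j^2\qquad\text{for all }y_j\ge0. \tag{3.5}
$$

To cover differential operators, we define order in a vector space with a sequence of norms. The symbol $O(\tau^k)$ denotes a quantity bounded in each norm by a multiple of $\tau^k$ as $\tau\to0$.

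**Assumption A.**

1. The solution $u$ and the function $g(t,t')=K(u(t),u(t'))$ are smooth in each norm.
2. If $V,V',\tilde V,\tilde V'$ all equal $u(0)+O(\tau)$, and $V-\tilde V$ and $V'-\tilde V'$ are $O(\tau^k)$, then $K(V,V')-K(\tilde V,\tilde V')=O(\tau^k)$.

This holds for every smooth $K$ in finite dimensions. We call $U_0,\dots,U_s$ *approximate stages* if $U_0=u(0)$, each $U_i=u(0)+O(\tau)$, and (3.3) holds up to $O(\tau^{r+1})$. The tableau has *order $r$* if, under Assumption A, all approximate stages satisfy $U_s=u(\tau)+O(\tau^{r+1})$.

**Theorem 3.2.** For every integer $r\ge1$ and every $\delta>0$ there is a $\delta$-small tableau of order $r$ with $\sum_i\omega_i=1$.

*Proof.* We normalize only at the end. Put

$$
z_i=\omega_1+\dots+\omega_i,\qquad z_0=0,\qquad \epsilon_i=U_i-u(z_i\tau),\qquad \Sigma=\sum_{j<i}\beta_{ij}^2\frac{\omega_i}{\omega_j}.
$$

By the Cauchy–Schwarz inequality, $\Sigma\le\delta^2$ implies (3.5).

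Let $\mathbb P$ be the space of polynomials in two variables of degree at most $r-1$. A *sampling block of scale $\eta$* is a set $B$ of $r^2$ consecutive stages, made of $r$ steps of length $a\eta$ for each $a=1,\dots,r$. The points $(z_j,z_{j-1})$, $j\in B$, lie on $r$ distinct parallel lines, with $r$ distinct points on each. A polynomial in $\mathbb P$ that vanishes at these points vanishes on all $r$ lines, so it is zero. Hence every linear functional $L$ on $\mathbb P$ can be written as

$$
L(P)=\sum_{j\in B}\lambda_j(L)\,P(z_j,z_{j-1}), \tag{3.6}
$$

with coefficients depending linearly on $L$. We put $\lambda_j=0$ for $j\notin B$.

We prove the following statement for $k=1,\dots,r+1$.

$(H_k)$ *There is a tableau with $\Sigma<\delta^2$ that ends with a sampling block $B$ and whose approximate stages satisfy $\epsilon_j,\epsilon_{j-1}=O(\tau^k)$ for all $j\in B$.*

For $k=1$, take one sampling block and $\beta=0$. Now suppose that $(H_k)$ holds for some $k\le r$, with $s$ stages.

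*The extension.* Choose $A>0$ and an integer $M\ge A$, and put $\eta=A/M$. Append $M$ steps of length $\eta$, followed by a sampling block of scale $\eta$. Define

$$
L_0(P)=\int_0^{z_s}P(y,y)\,dy,\qquad L_i(P)=\frac1{\omega_i}\int_{z_{i-1}}^{z_i}P(y,y)\,dy-P(z_i,z_{i-1})\quad(i>s).
$$

The coefficients $\lambda_j$ below refer to the old block $B$. For $j\le s$ let $d_j=\lambda_j(L_0)-a_{sj}$. These numbers do not depend on $A$ or $M$. For $j\le s<i$ set

$$
\beta_{ij}=\begin{cases}\lambda_j(L_i)+d_j/A,& i\le s+M,\\ \lambda_j(L_i),& i>s+M,\end{cases}
$$

and set $\beta_{ij}=0$ for $j>s$.

*Smallness.* For fixed $A$, all nodes lie in $[0,z_s+A+r^3]$, and all new steps have length at most $r\eta$. Thus $|\lambda_j(L_i)|\le C_A\eta$. The new rows therefore increase $\Sigma$ by at most

$$
\frac2A\sum_{j\le s}\frac{d_j^2}{\omega_j}+C_A'\eta^2 .
$$

Choosing first $A$ and then $M$ large keeps $\Sigma<\delta^2$. The extended tableau is now fixed.

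*Accuracy.* Let $g_j=g(z_j\tau,z_{j-1}\tau)$. By Taylor's theorem, $g(y\tau,y'\tau)=P_\tau(y,y')+O(\tau^r)$ for bounded $y,y'$, where $P_\tau$ is a vector-valued polynomial of degree at most $r-1$. By $(H_k)$, $K_j=g_j+O(\tau^k)$ for $j\in B$. Hence (3.6) gives

$$\sum_j\lambda_j(L)K_j=L(P_\tau)+O(\tau^k).$$

We apply this to $L_0$ and $L_i$, using $u'(t)=g(t,t)$ and (3.4):

$$
\begin{aligned}
\tau\sum_{j\le s}d_jK_j&=\big(u(z_s\tau)-u(0)\big)-(U_s-U_0)+O(\tau^{k+1})=-\epsilon_s+O(\tau^{k+1}),\\
\tau\omega_i\Big(g_i+\sum_j\lambda_j(L_i)K_j\Big)&=u(z_i\tau)-u(z_{i-1}\tau)+O(\tau^{k+1}).
\end{aligned}
$$

Therefore, for $i>s$,

$$
\epsilon_i=\epsilon_{i-1}+\tau\omega_i(K_i-g_i)-\frac{\mathbf 1_{\{i\le s+M\}}}{M}\,\epsilon_s+O(\tau^{k+1}). \tag{3.7}
$$

We know that $\epsilon_s=O(\tau^k)$ and that every $\epsilon_i=O(\tau)$. Suppose $\epsilon_i=O(\tau^l)$ for all $i\ge s$, where $1\le l<k$. Then $K_i-g_i=O(\tau^l)$ for $i>s$, and (3.7) gives $\epsilon_i=O(\tau^{l+1})$. Repeating this, we find that $\epsilon_i$ and $K_i-g_i$ are $O(\tau^k)$ for all $i>s$.

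Now sum (3.7) from $s+1$ to any $i\ge s+M$. The terms containing $\epsilon_s$ cancel, and $\epsilon_i=O(\tau^{k+1})$. This proves $(H_{k+1})$.

Finally, take the tableau given by $(H_{r+1})$ and divide each $\omega_i$ by $z_s$. This rescales $\tau$ and leaves $\Sigma$ unchanged. ∎

If there is no explicit argument, polynomially many stages suffice.

**Proposition 3.3.** For $r\ge2$ there is a $\frac35$-small tableau with at most $r+30r^4\log(10r)$ stages that has order $r$ whenever $K(U,U')=f(U)$.

*Proof.* Let $x=1-1/(10r^3)$. Let $W$ and $N$ be the least integers with $x^W\le1/(4r^2)$ and $x^N\le(10r)^{-3}$. Then $x^{-W}\le5r^2$ and $W<N\le1+30r^3\log(10r)$.

Let $P$ be a polynomial in one variable of degree less than $r$. Markov's inequality gives $\|P'\|_\infty\le2r^2\|P\|_\infty$ on $[0,1]$. Every point of $[0,1]$ is within $1/(4r^2)$ of one of $x,\dots,x^W$. Hence $\|P\|_\infty\le2\max_{1\le m\le W}|P(x^m)|$. By the Hahn–Banach theorem there are numbers $\lambda_m,\alpha_m$ such that, for all such $P$,

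$$
\frac1{1-x}\int_x^1P-P(1)=\sum_{m=1}^W\lambda_mP(x^m),\qquad P(x^N)=\sum_{m=1}^W\alpha_mP(x^m),
$$

with $\sum|\lambda_m|\le1/(5r)$ and $\sum|\alpha_m|\le2$.

Put $b_m=\lambda_m+\gamma\alpha_m$ for $1\le m\le W$, $b_N=-\gamma$, and $b_m=0$ otherwise. Choose $\gamma$ so that $1+\sum_mb_mx^{-m}=0$. Since $|\sum\lambda_mx^{-m}|\le r$ and $|\sum\alpha_mx^{-m}|\le10r^2$, this is possible with $|\gamma|\le3rx^N$.

Set $s=rN$, $z_i=x^{s-i}$, $\omega_i=(1-x)z_i$ and $\beta_{ij}=b_{i-j}$. By the triangle inequality, (3.5) holds with

$$
\delta=\sum_m|b_m|x^{-m/2}\le\frac1{\sqrt5}+6\sqrt5\,r^2x^N+3rx^{N/2}<\frac35 .
$$

The coefficients in (3.4) are $a_{ij}=\omega_j\big(1+\sum_{m\le i-j}b_mx^{-m}\big)$, and they vanish for $i-j\ge N$. Extend $z_l$ and $\omega_l$ to all integers $l$ by the same formulas. By construction,

$$
\omega_l\Big(P(z_l)+\sum_mb_mP(z_{l-m})\Big)=\int_{z_{l-1}}^{z_l}P .
$$

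Summing over $l\le i$ gives $\sum_{i-N<j\le i}a_{ij}P(z_j)=\int_0^{z_i}P$. Thus, for $i\ge N$,

$$
U_i-u(z_i\tau)=\tau\sum_{i-N<j\le i}a_{ij}\big(f(U_j)-f(u(z_j\tau))\big)+O(\tau^{r+1}).
$$

By induction on $k\le r$, the error is $O(\tau^{k+1})$ for $i\ge kN$. Since $z_s=1$, the order is $r$. ∎

### 3.3. Numerical scheme

**The basic step.** The data are $U'=(c',v')\in\mathcal U_h$ with $F_h(U')<\infty$, an element $Y\in\mathcal U_h$, and $k>0$. We seek $U=(c,v)\in\mathcal U_h$ with $F_h(U)<\infty$ and $\mu\in M_h$ such that, with $G=(\mu,v)$,

$$
(U-Y,\Xi)+k\,a_{\mathcal M}(U';G,\Xi)=0\qquad\forall\,\Xi\in Z_h, \tag{3.8a}
$$

$$
\big(\Phi_+(c+\varphi)-\Phi_+(c),1\big)+\big(\Phi_-'(c')-\mu,\varphi\big)+\kappa a_{\mathcal D}(c,\varphi)\ge0\qquad\forall\,\varphi\in M_h. \tag{3.8b}
$$

If $\Phi_+$ is $C^1$ near the closed range of $c$, then (3.8b) is equivalent to

$$
(\mu,\varphi)=\big(\Phi_+'(c)+\Phi_-'(c'),\varphi\big)+\kappa a_{\mathcal D}(c,\varphi)\qquad\forall\,\varphi\in M_h. \tag{3.9}
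$$

For $Y=U'$, this is the scheme of [17] without upwinding, after elimination of the pressure and of the mean of $\mu$.

**The scheme of order $r$.** For each integer $R\ge1$, fix a tableau from Theorem 3.2 with

$$\delta=\frac1{2(1+C_*R)}.$$

Given $U_h^n$, use the tableau belonging to $R=\lceil\|U_h^n\|_{L^3}\rceil+1$. Set $U_0=U_h^n$, and for $i=1,\dots,s$ do the following.

1. Compute
$$
\zeta_i=\frac{R}{\max\{R,\|U_0\|_{L^3},\dots,\|U_{i-1}\|_{L^3}\}},\qquad Y_i=U_{i-1}+\tau\omega_i\zeta_i\sum_{j<i}\beta_{ij}K_j .
$$
2. Solve (3.8) with the data $(U_{i-1},Y_i,\tau\omega_i)$, obtaining $U_i=(c_i,v_i)$ and $G_i=(\mu_i,v_i)$.
3. Put $K_i=(U_i-Y_i)/(\tau\omega_i)$.

The new value is $U_h^{n+1}=U_s$. By (3.8a),

$$
U_i-U_{i-1}=\tau\omega_i\Big(K_i+\zeta_i\sum_{j<i}\beta_{ij}K_j\Big),\qquad (K_j,\Xi)=-a_{\mathcal M}(U_{j-1};G_j,\Xi). \tag{3.10}
$$

The tableau for a given $R$ does not depend on $h$ or $\tau$. The safeguard $\zeta_i$ equals $1$ unless the $L^3$ norm grows by more than $1$ within the step. For the Cahn–Hilliard equation alone, $a_{\mathcal S}$ is absent. One can then take $C_*=0$ and $\zeta_i=1$, and a single tableau serves for all data.

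### 3.4. Existence, uniqueness and mass conservation

**Lemma 3.4.** Problem (3.8) has exactly one solution, and this solution satisfies

$$
F_h(U)-F_h(U')\le(G,U-U'). \tag{3.11}
$$

*Proof.* Fix $c\in\bar c_0+M_h$. Then (3.8a) is a linear system for $G$ with bilinear form $(v,\theta)+k\,a_{\mathcal M}(U';G,\Xi)$. This form is coercive by (3.1), so $G$ is a well-defined affine function of $c$.

Let $\tilde c\ne0$ be the difference of two choices of $c$, and let $\tilde G=(\tilde\mu,\tilde v)$ be the corresponding difference of solutions. Equation (3.8a) shows that $\tilde G\ne0$, and testing with $\tilde G$ gives

$$
-(\tilde\mu,\tilde c)=\|\tilde v\|_{L^2}^2+k\|\tilde G\|_h^2>0 .
$$

Thus (3.8b) is a finite-dimensional variational inequality for a strongly monotone affine operator and the proper, lower semicontinuous, convex function $c\mapsto(\Phi_+(c),1)$. Such an inequality has exactly one solution [7, Chapter II, §3].

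Take $\varphi=c'-c$ in (3.8b). Concavity gives $\Phi_-(c)-\Phi_-(c')\le\Phi_-'(c')(c-c')$, so

$$
(\Phi(c)-\Phi(c'),1)+\kappa a_{\mathcal D}(c,c-c')\le(\mu,c-c').
$$

Applying $\frac12|a|^2-\frac12|b|^2\le\langle a,a-b\rangle$ to the two quadratic parts of $F_h$ gives (3.11). ∎

**Theorem 3.5.** Let $U_h^0\in\mathcal U_h$ have finite energy. For every mesh and every sequence of positive time steps, the scheme has exactly one solution. Every stage satisfies $(c_i,1)=(c_h^0,1)$ and $c_i\in I$ pointwise.

*Proof.* By induction, $K_j\in Z_h$ for $j<i$. Hence $Y_i\in\mathcal U_h$, and Lemma 3.4 applies. Membership of $U_i$ in $\mathcal U_h$ is conservation of mass. Finite energy gives $c_i\in I$ almost everywhere, and hence everywhere on each element. ∎

### 3.5. Stability analysis

The next lemma is used both for the energy and for the error.

**Lemma 3.6.** For $l\le s$ and any $\eta_1,\dots,\eta_l\in Z_h$,

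$$
\sum_{i\le l}\omega_i\Big(a_{\mathcal M}(U_{i-1};\eta_i,\eta_i)+\zeta_i\sum_{j<i}\beta_{ij}\,a_{\mathcal M}(U_{j-1};\eta_j,\eta_i)\Big)\ge\frac12\sum_{i\le l}\omega_i\|\eta_i\|_h^2 .
$$

*Proof.* By (3.1), the diagonal terms add up to $D=\sum_{i\le l}\omega_i\|\eta_i\|_h^2$. For $j<i$ we have $\zeta_i(1+C_*\|U_{j-1}\|_{L^3})\le1+C_*R$. By (3.1), the Cauchy–Schwarz inequality and (3.5), the other terms are bounded in absolute value by

$$
(1+C_*R)\sum_{i\le l}\omega_i\|\eta_i\|_h\sum_{j<i}|\beta_{ij}|\,\|\eta_j\|_h\le(1+C_*R)\,\delta D=\tfrac12D .
$$

This proves the claim. ∎

**Theorem 3.7.** For every order $r$, every mesh, every $\tau>0$, every $U_h^n$ of finite energy and every $l\le s$,

$$
F_h(U_l)+\frac\tau2\sum_{i\le l}\omega_i\big(a_{\mathcal D}(\mu_i,\mu_i)+\mu_sa_\varepsilon(v_i,v_i)\big)\le F_h(U_h^n).
$$

In particular, $F_h(U_h^{n+1})\le F_h(U_h^n)$.

*Proof.* By (3.11), $F_h(U_l)-F_h(U_0)\le\sum_{i\le l}(G_i,U_i-U_{i-1})$. Insert (3.10) and apply Lemma 3.6 with $\eta_i=G_i$. ∎

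For gradient flows the coefficients are universal. Below, $H$ is any finite-dimensional Euclidean space, such as the space of a spatial discretization.

**Theorem 3.8.** Fix $r\ge2$.

**(a) Convex splitting.** Take a tableau from Theorem 3.2 with $\delta<1$. Let $\mathcal F=\mathcal F_++\mathcal F_-$, where $\mathcal F_+\in C^1(H)$ is convex and $\mathcal F_-\in C^1(H)$ is concave. Let $\mathcal M$ be symmetric positive semidefinite, and put

$$K(U,U')=-\mathcal M\big(\nabla\mathcal F_+(U)+\nabla\mathcal F_-(U')\big).$$

For every $\tau>0$, (3.3) is uniquely solvable and $\mathcal F(U_s)\le\mathcal F(U_0)$. If $\mathcal F_+$ is quadratic, every stage is linear.

**(b) Minimizing movements.** Take the tableau of Proposition 3.3. Let $\mathcal F$ be lower semicontinuous and bounded below, with $\mathcal F(U_0)<\infty$. Define successively

$$
Y_i=U_{i-1}+\tau\omega_i\sum_{j<i}\beta_{ij}K_j,\qquad U_i\in\operatorname*{argmin}_U\Big(\mathcal F(U)+\frac{|U-Y_i|^2}{2\tau\omega_i}\Big),\qquad K_i=\frac{U_i-Y_i}{\tau\omega_i}.
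$$

Then $\mathcal F(U_s)\le\mathcal F(U_0)$ for every $\tau>0$.

When the functionals are smooth, these methods have order $r$ for $u'=-\mathcal M\nabla\mathcal F(u)$ and $u'=-\nabla\mathcal F(u)$, respectively.

*Proof.* (a) Let $Y_i$ be the explicit part of (3.3). Stage $i$ is the Euler–Lagrange equation of a strictly convex coercive minimization problem on $Y_i+\operatorname{range}\mathcal M$, so it has exactly one solution.

Put $G_i=\nabla\mathcal F_+(U_i)+\nabla\mathcal F_-(U_{i-1})$ and $y_i^2=\langle\mathcal MG_i,G_i\rangle$. Convexity, concavity and (3.5) give

$$
\mathcal F(U_s)-\mathcal F(U_0)\le\sum_i\langle G_i,U_i-U_{i-1}\rangle\le-(1-\delta)\,\tau\sum_i\omega_iy_i^2 .
$$

In the smooth case, uniqueness and the implicit function theorem give $U_i=U_0+O(\tau)$. So Theorem 3.2 applies.

(b) Comparing the minimizer with $U_{i-1}$ gives

$$
\mathcal F(U_i)+\frac{\tau\omega_i}2|K_i|^2\le\mathcal F(U_{i-1})+\frac{\tau\omega_i}2\Big|\sum_{j<i}\beta_{ij}K_j\Big|^2 .
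$$

Summing and using (3.5), we get $\mathcal F(U_s)+\frac{1-\delta^2}2\tau\sum_i\omega_i|K_i|^2\le\mathcal F(U_0)$.

Since $\mathcal F$ is bounded below, this also gives $U_i-U_0=O(\tau^{1/2})$. In the smooth case $K_i=-\nabla\mathcal F(U_i)=O(1)$, and hence $U_i=U_0+O(\tau)$. So Proposition 3.3 applies. ∎

In (b), $Y_i$ is an affine combination of $U_0,\dots,U_{i-1}$ with coefficients independent of $\tau$. The method therefore belongs to the class of [21], and that class contains stable methods of every order.

The symmetry of $\mathcal M$ cannot be dropped.

**Proposition 3.9.** For every Runge–Kutta method of order at least two, there are a smooth convex $\mathcal F$ on $\mathbb R^2$ and a matrix $\mathcal M$ with positive definite symmetric part such that a step for $u'=-\mathcal M\nabla\mathcal F(u)$ increases $\mathcal F$.

*Proof.* Let $b_j$ be the weights and $z_j$ the nodes. Choose $\phi\in C_c^\infty(0,1)$ that vanishes at all nodes and has positive integral. Define $\Psi$ by $\Psi'(x)=\lambda x+\phi(x)$, with $\lambda\ge\|\phi'\|_\infty$. Then $\mathcal F(x,y)=\Psi(x)+y$ is convex.

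Let $\mathcal M_0$ be the skew matrix for which the flow is $x'=1$, $y'=-\Psi'(x)$. The quadrature is exact for linear functions. Hence a step of length $1$ from the origin changes $\mathcal F$ by

$$
\int_0^1\Psi'-\sum_jb_j\Psi'(z_j)=\int_0^1\phi>0 .
$$

The Jacobian of the stage equations is block triangular with identity diagonal blocks. By the implicit function theorem, the increase persists for $\mathcal M_0+\eta\,\mathrm{Id}$ with $\eta>0$ small. ∎

### 3.6. Error analysis

Suppose that $\Phi_\pm$ are smooth in the interior of $I$. On a fixed mesh, with either boundary condition, the scheme has local error $O(\tau^{r+1})$ at every state whose values stay away from $\partial I$. Indeed, for small $\tau$, uniqueness and the implicit function theorem give $U_i=U_0+O(\tau)$ and $\zeta_i=1$, so Theorem 3.2 applies.

We now prove an estimate that is uniform in $h$. We work on the torus, because boundary conditions can cause order reduction for Runge–Kutta methods. The use of smooth time-discrete reference values to avoid a mesh condition follows Li and Sun [15].

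We need three operators:

- $\mathcal P_h$, the mean-preserving elliptic projection for $a_{\mathcal D}$;
- $\mathcal Q_h$, the $L^2$ projection onto $S_h$;
- $\mathcal R_h$, the Brezzi–Douglas–Marini interpolant of degree $q$ with its mean subtracted.

The last maps smooth solenoidal fields into $V_h$. Write $\Pi_h(c,v)=(\mathcal P_hc,\mathcal R_hv)$. For smooth functions, with $v$ of mean zero, the standard estimates [2, 4, 19] give

$$
\begin{gathered}
\|c-\mathcal P_hc\|_{\rm DG}+|c-\mathcal P_hc|_{0,2}+h^{1/2}\|c-\mathcal P_hc\|_{L^\infty}\le Ch^q,\\
\sum_{m=0}^1\big(|\mu-\mathcal Q_h\mu|_{m,\infty}+|v-\mathcal R_hv|_{m,\infty}\big)\le Ch^q .
\end{gathered}\tag{3.12}
$$

Moreover, $\mathcal Q_h$ is stable in $\|\cdot\|_{\rm DG}$ on piecewise $H^1$ functions.

Define $\Delta_h$ on $M_h$ by $(-\Delta_h\varphi,\chi)=a_{\mathcal D}(\varphi,\chi)$. Then

$$
\|\varphi\|_{L^\infty}\le C\|\Delta_h\varphi\|_{L^2}. \tag{3.13}
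$$

To see this, let $\hat\varphi$ have mean zero and solve $\Delta\hat\varphi=\Delta_h\varphi$. Then $\varphi=\mathcal P_h\hat\varphi$, so $\|\varphi-\mathcal Q_h\hat\varphi\|_{L^2}\le Ch^2\|\hat\varphi\|_{H^2}$. The inverse inequality, the $L^\infty$ stability of $\mathcal Q_h$ and the embedding $H^2\subset L^\infty$ now give (3.13).

**Theorem 3.10.** Let $\Omega$ be a torus. Let $U=(c,v)$ be a smooth solution of (2.1) on $[0,T]$, with $c$ taking values in the interior of $I$. Run the scheme of order $r$ with constant step $\tau$ from $U_h^0=\Pi_hU(0)$, and put $t^n=n\tau$. Define $\mu_h^n\in S_h$ by

$$(\mu_h^n,\varphi)=(\Phi'(c_h^n),\varphi)+\kappa a_{\mathcal D}(c_h^n,\varphi)\qquad\forall\varphi\in S_h.$$

There are $\tau_0,h_0,C>0$ such that, for all $\tau\le\tau_0$ and $h\le h_0$,

$$
\begin{aligned}
&\max_{t^n\le T}\Big(\|c(t^n)-c_h^n\|_{\rm DG}^2+\|v(t^n)-v_h^n\|_{L^2}^2\Big)\\
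&\qquad+\tau\sum_{0<t^n\le T}\Big(\|\mu(t^n)-\mu_h^n\|_{\rm DG}^2+\|v(t^n)-v_h^n\|_{\rm DG}^2\Big)\le C(\tau^{2r}+h^{2q}).
\end{aligned}
$$

*Proof.* **Step 1: an auxiliary scheme.** Choose $\gamma>0$ so that the closed $\gamma$-neighborhood of the range of $c$ lies in the interior of $I$. Multiply $\Phi_\pm''$ by a nonnegative cutoff and integrate twice. This gives a smooth convex and a smooth concave function on $\mathbb R$ that agree with $\Phi_\pm$ on that neighborhood and have bounded second and third derivatives. Until Step 5 we use these functions in place of $\Phi_\pm$.

We prove by induction over all stages that, in the step starting at $t^n$,

$$
\|c_j-c(t^n)\|_{L^\infty}<\gamma,\qquad \|U_j-U(t^n)\|_{L^3}\le\tfrac12 . \tag{3.14}
$$

By (3.12), this holds for $U_h^0$ when $h$ is small. Assume it for all earlier steps and for $0\le j<l$ in the current step.

Then $\|U_j\|_{L^3}\le R$ for $j<l$, and $\zeta_i=1$ for $i\le l$. Also $R\le\lceil\max_t\|U(t)\|_{L^3}\rceil+2$. So only a fixed finite set of tableaux occurs. The constants below depend on this set and on the solution, but not on $h$, $\tau$, $n$ or $l$.

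**Step 2: smooth reference stages.** Consider smooth pairs $W=(a,w)$ and $W'=(a',w')$ with solenoidal velocities of mean zero. Let $\nu$ be the mean-zero part of $\Phi_+'(a)+\Phi_-'(a')-\kappa\Delta a$, and put

$$
G(W,W')=(\nu,w),\qquad K(W,W')=\Big(\Delta\nu-\nabla\cdot(a'w),\ \mathsf P\big(\mu_s\Delta w-w'\cdot\nabla w-a'\nabla\nu\big)\Big).
$$

Here $\mathsf P$ is the orthogonal projection onto solenoidal fields of mean zero. We have $\partial_tU=K(U,U)$. For each $m\ge2$, the map $K$ is Lipschitz from bounded sets of $H^{m+4}\times H^{m+4}$ to $H^m$. Thus Assumption A holds for the Sobolev norms, uniformly in the starting time.

Start from $W_i^{(0)}=U(t^n)$, $0\le i\le s$, and iterate explicitly:

$$
W_i^{(k+1)}=U(t^n)+\tau\sum_{1\le j\le i}a_{ij}K\big(W_j^{(k)},W_{j-1}^{(k)}\big).
$$

By induction, $W^{(k+1)}_i-W^{(k)}_i=O(\tau^{k+1})$. Hence $W_i=W_i^{(r)}$ are approximate stages, and Theorem 3.2 gives $W_s=U(t^{n+1})+O(\tau^{r+1})$.

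Redefine $W_s=U(t^{n+1})$. Write $W_i=(c_i^*,v_i^*)$, $K_i^*=K(W_i,W_{i-1})$ and $G_i^*=(\mu_i^*,v_i^*)=G(W_i,W_{i-1})$. In every Sobolev norm,

$$
W_i=U(t^n)+O(\tau),\qquad W_i-W_{i-1}=\tau\omega_i\Big(K_i^*+\sum_{j<i}\beta_{ij}K_j^*\Big)+O(\tau^{r+1}). \tag{3.15}
$$

Each $c_i^*$ has mean $\bar c_0$, and each $v_i^*$ is solenoidal with mean zero. Elementwise integration by parts gives

$$
(K_j^*,\Xi)=-a_{\mathcal M}(W_{j-1};G_j^*,\Xi)-b_{\mathcal P}(p_j^*,\theta)\qquad\forall\,\Xi=(\chi,\theta)\in Z_h. \tag{3.16}
$$

Here $p_j^*$ is the pressure generated by $\mathsf P$, which is bounded in every Sobolev norm.

**Step 3: the error equation.** Define

$$
\xi_i=(\xi_i^c,\xi_i^v)=\Pi_hW_i-U_i\in Z_h,\qquad \eta_i=(-\kappa\Delta_h\xi_i^c,\ \xi_i^v)\in Z_h,
$$

$$
\mathcal H_i=\tfrac\kappa2a_{\mathcal D}(\xi_i^c,\xi_i^c)+\tfrac12\|\xi_i^v\|_{L^2}^2,\qquad \tilde G_i=(\mathcal Q_h\mu_i^*,\mathcal R_hv_i^*).
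$$

By (3.9) and the definition of $\mathcal P_h$, we have $\tilde G_j-G_j=\eta_j+(\pi_j,0)$. Here $\pi_j$ is the mean-zero part of

$$
\mathcal Q_h\big(\Phi_+'(c_j^*)-\Phi_+'(c_j)+\Phi_-'(c_{j-1}^*)-\Phi_-'(c_{j-1})\big).
$$

For $f=\Phi_\pm'$ we have

$$
\begin{aligned}
\nabla_h\big(f(c_j^*)-f(c_j)\big)&=f'(c_j)\nabla_h(c_j^*-c_j)+\big(f'(c_j^*)-f'(c_j)\big)\nabla c_j^*,\\
\big|[f(c_j^*)-f(c_j)]\big|&\le C\,\big|[c_j^*-c_j]\big| .
\end{aligned}\tag{3.17}
$$

The second line uses that $c_j^*$ has no jumps. Poincaré's inequality, (3.12) and the stability of $\mathcal Q_h$ now yield

$$
\|\pi_j\|_{\rm DG}\le C\big(h^q+\mathcal H_j^{1/2}+\mathcal H_{j-1}^{1/2}\big). \tag{3.18}
$$

Subtracting (3.10) from (3.16), we obtain

$$(K_j^*-K_j,\Xi)=-a_{\mathcal M}(U_{j-1};\eta_j,\Xi)-(T_1+T_2+T_3+T_4),$$

where

$$
\begin{aligned}
T_1&=a_{\mathcal M}(U_{j-1};(\pi_j,0),\Xi), & T_2&=a_{\mathcal M}(W_{j-1};G_j^*-\tilde G_j,\Xi),\\
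T_3&=a_{\mathcal S}(W_{j-1}-U_{j-1};\tilde G_j,\Xi), & T_4&=b_{\mathcal P}(p_j^*,\theta).
\end{aligned}
$$

For $j\le l$ these terms are bounded as follows.

- The term $T_1$ is controlled by (3.1) and (3.18), since $\|U_{j-1}\|_{L^3}\le R$.
- By (3.2), (3.12) and the discrete trace inequality, $|T_2|\le Ch^q\|\Xi\|_h$.
- By (3.12), $|\tilde G_j|_{0,\infty}+|\tilde G_j|_{1,\infty}\le C$. So (3.2) gives $|T_3|\le C(h^q+\mathcal H_{j-1}^{1/2})\|\Xi\|_h$.
- Since $\theta\in V_h$, we may subtract from $p_j^*$ its elementwise projection of degree $q-1$. This gives $|T_4|\le Ch^q\|\Xi\|_h$.

Finally, $(\Pi_h-\mathrm{Id})(W_i-W_{i-1})$ has $L^2$ norm at most $C\tau h^q$, by linearity and (3.15). Subtracting (3.10) from (3.15) therefore gives, for $i\le l$,

$$
(\xi_i-\xi_{i-1},\Xi)+\tau\omega_i\Big(a_{\mathcal M}(U_{i-1};\eta_i,\Xi)+\sum_{j<i}\beta_{ij}a_{\mathcal M}(U_{j-1};\eta_j,\Xi)\Big)=\tau\rho_i(\Xi), \tag{3.19}
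$$

with

$$|\rho_i(\Xi)|\le C\Big(\tau^r+h^q+\max_{0\le j\le i}\mathcal H_j^{1/2}\Big)\|\Xi\|_h.$$

**Step 4: the energy estimate.** Put $e=\tau^r+h^q$. By convexity, $\mathcal H_i-\mathcal H_{i-1}\le(\xi_i-\xi_{i-1},\eta_i)$. Take $\Xi=\eta_i$ in (3.19), sum over $i$, and apply Lemma 3.6 and Young's inequality. For every $m\le l$,

$$
\mathcal H_m+\frac\tau4\sum_{i\le m}\omega_i\|\eta_i\|_h^2\le\mathcal H_0+C\tau\Big(e^2+\max_{0\le j\le m}\mathcal H_j\Big). \tag{3.20}
$$

For small $\tau$ this implies $\max_{m\le l}\mathcal H_m\le(1+C\tau)\mathcal H_0+C\tau e^2$.

The same bound holds in all earlier steps. The last error of each step is the first error of the next, and the initial error vanishes. Gronwall's inequality and (3.20) give

$$
\mathcal H_l+\tau\|\eta_l\|_h^2\le Ce^2. \tag{3.21}
$$

**Step 5: closing the induction.** By inverse inequalities, $\|\xi_l^c\|_{L^\infty}+\|\xi_l^v\|_{L^3}\le Ch^{-1/2}\mathcal H_l^{1/2}$. By (3.13) and the discrete Sobolev inequality, the same quantity is at most $C\|\eta_l\|_h$. Hence (3.21) gives

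$$
\|\xi_l^c\|_{L^\infty}+\|\xi_l^v\|_{L^3}\le C\min\{h^{-1/2},\tau^{-1/2}\}(\tau^r+h^q)\le C(\tau^{1/2}+h^{1/2}).
$$

Together with (3.12) and (3.15), this proves (3.14) for $j=l$, provided $\tau_0$ and $h_0$ are small. If $l=s$, it also proves (3.14) for $j=0$ in the next step. The induction is complete.

By (3.14), all stages take values where the modified and original potentials agree. They therefore satisfy (3.9), and hence (3.8b), for the original potential. By Theorem 3.5 they are the stages of the original scheme.

The bound on the maximum now follows from (3.21) and (3.12). Summing (3.20) with $m=s$ over all steps gives $\tau\sum_n\|\eta_s\|_h^2\le Ce^2$, which controls the velocity in the DG norm. For the chemical potential,

$$
\mathcal Q_h\mu(t^{n+1})-\mu_h^{n+1}=-\kappa\Delta_h\xi_s^c+\mathcal Q_h\big(\Phi'(c(t^{n+1}))-\Phi'(c_h^{n+1})\big).
$$

The first term is a component of $\eta_s$, and the second is bounded by (3.17). With (3.12), this completes the proof. ∎

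## 4. Conclusions

Unconditional unique solvability and unconditional decay of the original energy place no limit on the order of a time discretization. For gradient flows this holds for fixed Runge–Kutta methods, including linear ones, and for minimizing movement schemes. For the Cahn–Hilliard–Navier–Stokes equations it gives DG schemes of every order in space and time, with optimal error estimates for smooth periodic solutions.

Two questions remain open. One is the least number of stages needed for a given order. The other is whether the full order can be kept, uniformly in the mesh size, under no-slip boundary conditions.
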